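\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\al{\alpha}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\RR{\mathbb{R}}
\def\To{\Rightarrow}

\title{A short proof of the fluctuation theorem for the empirical quantiles of independent Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $Q_n(t)$ be the $j(n)$-th smallest of $n$ iid Brownian motions with random starting points, where $j(n)/n=\al+o(n^{-1/2})$, and let $q(t)$ be the $\al$-quantile of their common law. Swanson proved that $n^{1/2}(Q_n-q)$ converges in law in $C[0,\infty)$ to a Gaussian process. We give a short, elementary proof, which needs the initial density to be only bounded, continuous, and positive at $q(0)$. Tightness follows from a single inequality for the order statistics of two coupled uniform samples, valid for every sample size, rank, and coupling. No empirical process theory is used.
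\end{abstract}

\section{Introduction}\label{S:intro}

Picture $n$ identical particles diffusing in a channel too narrow for them to pass one another. If labels are ignored, two particles that bounce apart look just like two particles that cross. We may therefore model the $j$-th particle from the left by the $j$-th smallest of $n$ independent Brownian motions. When $n$ is large, a particle in the bulk is held by its neighbors close to a deterministic curve. This paper concerns its fluctuations about that curve.

Fix $\al\in(0,1)$. Let $B(t)=B(0)+W(t)$, where $W$ is a standard Brownian motion independent of $B(0)$. We assume that $B(0)$ has a bounded, continuous density $f$, and that $f(q(0))>0$ at a point $q(0)$ with $P(B(0)\le q(0))=\al$. The distribution function and the density of $B(t)$ are
  \[
  \Phi(x,t) = P(B(t)\le x), \qquad u(x,t) = E[f(x-W(t))].
  \]
The only facts we need about them are the following routine ones, which we check in the appendix.

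\begin{lemma}\label{L:basic}
The function $u$ is continuous on $\RR\times[0,\infty)$, and
  \begin{equation}\label{Lip}
  |\Phi(x,t)-\Phi(y,s)| \le \|f\|_\infty(|x-y|+|t-s|^{1/2}).
  \end{equation}
For each $t\ge0$, there is exactly one $q(t)$ with $\Phi(q(t),t)=\al$. The function $q$ is continuous on $[0,\infty)$, and $u(q(t),t)>0$ for all $t\ge0$.
\end{lemma}

We write $X_{j:n}$ for the $j$-th smallest of $X_1,\ldots,X_n$, and $\To$ for convergence in law. The space $C[0,\infty)$ carries the topology of uniform convergence on compact sets. Let $B_1,B_2,\ldots$ be independent copies of $B$, let $j(n)\in\{1,\ldots,n\}$ satisfy $j(n)/n=\al+o(n^{-1/2})$, and put
  \[
  Q_n(t) = B_{j(n):n}(t), \qquad F_n(t) = n^{1/2}(Q_n(t)-q(t)).
  \]
Our purpose is to give a simple proof of the main theorem of Swanson \cite{Sw11}. There $f$ is taken to be a Schwartz function, so the hypotheses of \cite{Sw11} imply ours.

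\begin{thm}\label{T:main}
We have $F_n\To F$ in $C[0,\infty)$, where $F$ is a continuous, centered Gaussian process with
  \begin{equation}\label{cov}
  E[F(s)F(t)] = \frac{P(B(s)\le q(s),\,B(t)\le q(t))-\al^2}
    {u(q(s),s)\,u(q(t),t)}.
  \end{equation}
\end{thm}

The difficult part is tightness. We obtain it from the next inequality, which makes no reference to Brownian motion and is proved in Section \ref{S:RW}.

\begin{thm}\label{T:key}
Let $X$ and $Y$ each be uniform on $(0,1)$, with any joint law, and let $(X_i,Y_i)$ be independent copies of $(X,Y)$. Then for all integers $p\ge1$ and $1\le j\le n$, and all $\ep>0$,
  \[
  P(n^{1/2}|Y_{j:n}-X_{j:n}|\ge\ep)
    \le C_p\,\ep^{-(p+3)/2}(E|Y-X|^p)^{1/4},
  \]
where $C_p$ depends only on $p$.
\end{thm}

The study of a tagged particle among colliding Brownian motions goes back to Harris \cite{Ha}, and a functional limit theorem in equilibrium was proved in \cite{DGL}. Swanson treated the median of Brownian motions started at the origin in \cite{Sw07}, and the present model in \cite{Sw11}. His proof of tightness conditions on $Q_n(s)$ and compares the increment of $Q_n$ with a random walk. The parameters of the walk are estimated by Taylor expansions of two-time probabilities, and three regimes are handled separately, according to the relative sizes of $n^{-1/2}\ep$ and $|t-s|^{1/2}$.

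A second approach is due to Kuelbs and Zinn \cite{KZ13,KZ15}. They start from a central limit theorem of Kuelbs, Kurtz, and Zinn \cite{KKZ} for the empirical distribution function, uniform in space and time, and invert it by extending a lemma of Vervaat \cite{Ve}. The theorem in \cite{KKZ} rests in turn on generic chaining and on the central limit theorem of \cite{AGOZ}. For fractional Brownian motions started at the origin, Kevei and Mason \cite{KM} use strong approximations and Bahadur--Kiefer representations. These methods give more than Theorem \ref{T:main}, notably uniformity in $\al$, but they must first control a two-parameter empirical process uniformly.

The proof given here looks at only two times at once, and has no division into regimes. Besides the basic theory of weak convergence, it quotes the multivariate central limit theorem, Kolmogorov's tightness criterion, and Hoeffding's bound for the binomial distribution. The idea of comparing an increment with a random walk that counts crossings is taken from \cite{Sw07,Sw11}. Passing to uniform marginals is a classical device, used in this setting in \cite{KKZ}, and our bound \eqref{strip} is a variant of the argument for Lemma 1 of that paper. What we add is the way these are combined in Theorem \ref{T:key}, which is explained in Section \ref{S:outline}.

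\section{Finite-dimensional distributions}\label{S:fdd}

Let $U(t)=\Phi(B(t),t)$ and $U_i(t)=\Phi(B_i(t),t)$. These processes are continuous, and are uniform on $(0,1)$ at each fixed time. Until the last step of the proof, we work with
  \begin{equation}\label{Gdef}
  G_n(t) = n^{1/2}(U_{j(n):n}(t)-\al) = n^{1/2}(\Phi(Q_n(t),t)-\al),
  \end{equation}
where the two expressions agree because $\Phi(\cdot,t)$ is nondecreasing. The following proposition and its proof are classical; compare \cite[Theorem 2.1]{Sw11}.

\begin{prop}\label{P:fdd}
The finite-dimensional distributions of $G_n$ converge to those of a centered Gaussian process $G$ with covariance $P(U(s)\le\al,\,U(t)\le\al)-\al^2$.
\end{prop}

\begin{proof}
Let $V_n(t,v)=n^{-1/2}\sum_{i=1}^n(v-1_{\{U_i(t)\le v\}})$. Fix $t\ge0$ and $x\in\RR$, and take $n$ so large that $v_n=\al+n^{-1/2}x\in(0,1)$. We have $G_n(t)\le x$ exactly when at least $j(n)$ of $U_1(t),\ldots,U_n(t)$ are at most $v_n$. That is,
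  \begin{equation}\label{switch}
  \{G_n(t)\le x\} = \{V_n(t,\al)+R_n(t,x)\le x\},
  \end{equation}
where
  \[
  R_n(t,x) = [V_n(t,v_n)-V_n(t,\al)] + n^{1/2}(j(n)/n-\al).
  \]
The term in brackets has mean zero and variance at most $|v_n-\al|$, so $R_n(t,x)\to0$ in probability. Given $t_1,\ldots,t_d$ and $x_1,\ldots,x_d$, the central limit theorem therefore yields
  \[
  (V_n(t_k,\al)+R_n(t_k,x_k))_{k\le d} \To (G(t_k))_{k\le d}.
  \]
Each $G(t_k)$ has variance $\al(1-\al)>0$, so the limit has a continuous distribution function. By \eqref{switch}, $P(G_n(t_k)\le x_k\text{ for all }k)\to P(G(t_k)\le x_k\text{ for all }k)$.
\end{proof}

\section{Outline of the tightness argument}\label{S:outline}

We use Kolmogorov's criterion in the form of \cite[Theorem 12.3]{Bi}, applied on each interval $[0,T]$.

\begin{thm}\label{T:Kolm}
Let $Z_n$ be continuous processes on $[0,\infty)$ with $\{Z_n(0)\}$ tight. Suppose there are constants $C,\beta,\gamma>0$ such that
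  \[
  P(|Z_n(t)-Z_n(s)|\ge\ep) \le C\ep^{-\gamma}|t-s|^{1+\beta}
  \]
for all $n$, all $s,t\ge0$, and all $\ep>0$. Then $\{Z_n\}$ is tight in $C[0,\infty)$.
\end{thm}

Theorem \ref{T:key}, with $X=U(s)$ and $Y=U(t)$, will supply such a bound for $G_n$. The idea behind it is as follows. If an order statistic rises by $2h$, then it passes over the whole of $(x,x+h]$ for an interval of values of $x$ of length at least $h$. For each such $x$, the number of particles that start at or below $x$ exceeds the number that finish at or below $x+h$. For fixed $x$, the difference of these two counts is a random walk with $n$ steps, and we estimate the chance that it is positive.

Two features keep the estimate short. First, the marginals are uniform, and we integrate over a deterministic level $x$ rather than condition on the order statistic. The drift of the walk is then \emph{exactly} $-h$, so there is nothing to expand. Second, the walk must end at $1$ or above, and not merely at $0$ or above. This puts a small factor in front of the exponential bound, and with that factor one estimate serves for all gap sizes $h$.

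\section{A random walk estimate}\label{S:RW}

Hoeffding's inequality \cite[Theorem 1]{Ho} states that if $N$ is binomial with parameters $n$ and $x$, then for $r\ge0$,
  \begin{equation}\label{Hoeff}
  P(N/n-x\ge r)\le e^{-2nr^2}, \qquad P(N/n-x\le-r)\le e^{-2nr^2}.
  \end{equation}
We also need the following instance of Chernoff's exponential method.

\begin{lemma}\label{L:walk}
Let $S$ be a sum of $n$ independent variables, each equal to $1$, $-1$, $0$ with probabilities $b$, $a$, $1-a-b$, respectively, where $a>b\ge0$. Then
  \[
  P(S\ge1) \le (b/a)^{1/2}\,e^{-n(a-b)^2/(4a)}.
  \]
\end{lemma}

\begin{proof}
This is trivial if $b=0$. Otherwise, let $\la=(a/b)^{1/2}>1$. By Markov's inequality,
  \[
  P(S\ge1) \le \la^{-1}(1-a-b+b\la+a/\la)^n
    = (b/a)^{1/2}\big(1-(\sqrt a-\sqrt b)^2\big)^n.
  \]
Now use $1-z\le e^{-z}$ and $\sqrt a-\sqrt b\ge(a-b)/(2\sqrt a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:key}]
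Write $m=E|Y-X|^p$, $\Delta=Y_{j:n}-X_{j:n}$, and $h=n^{-1/2}\ep/2$. The value of $C_p$ may vary between occurrences. Since $X$ and $Y$ can be interchanged, it is enough to bound $P(\Delta\ge2h)$, and we may assume $h<1$. Let
  \[
  A_x = \{X_{j:n}\le x,\ Y_{j:n}>x+h\}.
  \]
The values of $x$ for which $A_x$ occurs form a subinterval of $(0,1-h)$ of length $(\Delta-h)^+$. Hence,
  \begin{equation}\label{layer}
  hP(\Delta\ge2h) \le E(\Delta-h)^+ = \int_0^{1-h}P(A_x)\,dx.
  \end{equation}
We fix $x\in(0,1-h)$ and bound $P(A_x)$ in two ways.

First, on $A_x$ we have $\#\{i\le n:X_i\le x\}\ge j$ and $\#\{i\le n:Y_i\le x\}<j$. Both counts are binomial with parameters $n$ and $x$. Applying \eqref{Hoeff} to the former if $x\le j/n$, and to the latter if $x>j/n$, we get
  \begin{equation}\label{first}
  P(A_x) \le e^{-2n(x-j/n)^2}.
  \end{equation}

Second, on $A_x$ we have
  \[
  S := \sum_{i=1}^n\big(1_{\{X_i\le x\}}-1_{\{Y_i\le x+h\}}\big)
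    \ge j-(j-1) = 1.
  \]
Each summand equals $1$ with probability $b=P(X\le x,\,Y>x+h)$. Its mean is $x-(x+h)=-h$, so it equals $-1$ with probability $a=b+h$. Because $P(x-b/2<X\le x)\le b/2$, the event $\{X\le x-b/2,\,Y>x+h\}$ has probability at least $b/2$. On this event, $Y-X>h+b/2\ge a/2$. Therefore,
  \begin{equation}\label{strip}
  (b/2)(a/2)^p \le m.
  \end{equation}
Since $nh^2=\ep^2/4$, Lemma \ref{L:walk}, the inequality $e^{-z}\le(p+1)!\,z^{-(p+1)}$ for $z>0$, and \eqref{strip} give, in turn,
  \begin{equation}\label{second}
  P(A_x)^2 \le \frac ba\,e^{-\ep^2/(8a)}
    \le C_p\,\ep^{-2(p+1)}\,ba^p
    \le C_p\,\ep^{-2(p+1)}\,m.
  \end{equation}

Multiplying the square root of \eqref{first} by the fourth root of \eqref{second}, we obtain
  \[
  P(A_x) \le C_p\,\ep^{-(p+1)/2}\,m^{1/4}\,e^{-n(x-j/n)^2}.
  \]
The integral of the last factor over $\RR$ is $(\pi/n)^{1/2}=2\pi^{1/2}h/\ep$. Thus \eqref{layer} gives $P(\Delta\ge2h)\le C_p\,\ep^{-(p+3)/2}m^{1/4}$.
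\end{proof}

\section{Tightness and change of scale}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By \eqref{Lip},
  \[
  |U(t)-U(s)| \le \|f\|_\infty(|W(t)-W(s)|+|t-s|^{1/2}),
  \]
so that $E|U(t)-U(s)|^9\le C|t-s|^{9/2}$. Theorem \ref{T:key} with $p=9$ then shows that
  \begin{equation}\label{incr}
  P(|G_n(t)-G_n(s)|\ge\ep) \le C\ep^{-6}|t-s|^{9/8}
  \end{equation}
for all $n$, $s$, $t$, and $\ep>0$, with constants depending only on $\|f\|_\infty$. By Proposition \ref{P:fdd} and Theorem \ref{T:Kolm}, $\{G_n\}$ is tight. Hence $G$ may be taken continuous, and $G_n\To G$ in $C[0,\infty)$.

It remains to pass from $G_n$ to $F_n$. Fix $T,\eta>0$. By Lemma \ref{L:basic}, the two functions $t\mapsto|\Phi(q(t)\pm\eta,t)-\al|$ are continuous and positive, and so are bounded below on $[0,T]$ by some $c>0$. By \eqref{Gdef} and the monotonicity of $\Phi(\cdot,t)$,
  \[
  P\Big(\sup_{t\le T}|Q_n(t)-q(t)|\ge\eta\Big)
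    \le P\Big(\sup_{t\le T}|G_n(t)|\ge cn^{1/2}\Big) \to 0.
  \]
Thus $Q_n\to q$ in probability in $C[0,\infty)$. Since $\partial_x\Phi=u$, \eqref{Gdef} also says that $G_n=D_nF_n$, where
  \[
  D_n(t) = \int_0^1 u\big(q(t)+r(Q_n(t)-q(t)),\,t\big)\,dr.
  \]
By Lemma \ref{L:basic}, both $D_n$ and the deterministic function $D(t)=u(q(t),t)$ are continuous and strictly positive. As $u$ is uniformly continuous on compact sets, $D_n\to D$ in probability in $C[0,\infty)$. It follows that $(G_n,D_n)\To(G,D)$, and by the continuous mapping theorem,
  \[
  F_n = G_n/D_n \To G/D =: F.
  \]
The process $F$ is continuous, centered, and Gaussian. Since $U(t)\le\al$ if and only if $B(t)\le q(t)$, its covariance is \eqref{cov}.
\end{proof}

\begin{remark}
With a general $p$ in place of $9$, the right-hand side of \eqref{incr} becomes a constant times $\ep^{-3/2}(\ep^{-1}|t-s|^{1/4})^{p/2}$. This displays the exponent $1/4$ that was shown in \cite{Sw11} to govern the local behavior of $F$. The corresponding bound for $F_n$ without the factor $\ep^{-3/2}$ is conjectured in \cite{Sw11}. It is not needed for Theorem \ref{T:main}, and we do not prove it.
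\end{remark}

\begin{remark}
Neither the Markov property nor the heat equation was used. For instance, the proof applies when $W$ is a fractional Brownian motion with Hurst parameter $H\in(0,1)$, a case treated in \cite{KZ13}. One replaces $|t-s|^{1/2}$ by $|t-s|^H$ in \eqref{Lip} and takes any integer $p>4/H$.
\end{remark}

\appendix

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{L:basic}]
The continuity of $u$ follows from bounded convergence. Since $\Phi(x,t)=E[\Phi(x-W(t),0)]$ and $\Phi(\cdot,0)$ is Lipschitz with constant $\|f\|_\infty$, we get \eqref{Lip} from $E|W(t)-W(s)|\le|t-s|^{1/2}$.

For $t>0$, the function $u(\cdot,t)$ is the convolution of $f$ with a Gaussian density, so it is everywhere positive. Together with $f(q(0))>0$, this shows that for each $t\ge0$, the nondecreasing function $\Phi(\cdot,t)$ takes the value $\al$ at a point $q(t)$ where its derivative is positive, and hence at no other point.

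Finally, fix $t\ge0$ and $\eta>0$. The strict inequalities $\Phi(q(t)-\eta,s)<\al<\Phi(q(t)+\eta,s)$ hold at $s=t$, and so by \eqref{Lip} they hold for all $s\ge0$ near $t$. For such $s$, we have $|q(s)-q(t)|<\eta$.
\end{proof}

\end{document}
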